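\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\Lp}{(-\Delta_p)^s}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for
fractional $p$-Laplacian inequalities with gradient nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorem of Bhakta, Biswas and Sen for
nonnegative viscosity solutions of
$$\Lp u\geq u^t|\nabla u|^m\quad\text{in }\Rn.$$
Their iteration on the decay rate of $u$ is replaced by one minimization, that of
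$u(y)(1+\eps|y|^s)^k$. The same argument shows that, in the subcritical range, the restriction
on $m$ can be relaxed to $m\leq sp$. An example shows that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simple proof of the following result of Bhakta, Biswas
and Sen \cite[Theorem~1.1]{BBS}.

\begin{thm}\label{main}
Let $s\in(0,1)$, $p\in(1,\infty)$, $N\geq2$ and $N>sp$. Let $t,m\geq0$ satisfy
\begin{equation}\label{condm}
m\leq p-1\ \text{ if }\ sp>p-1,\qquad m<sp\ \text{ if }\ sp\leq p-1,
\end{equation}
and
\begin{equation}\label{subcrit}
t(N-sp)+m\bigl(N-(sp-p+1)\bigr)<N(p-1).
\end{equation}
If $u\geq0$ is a viscosity solution of
\begin{equation}\label{ineq}
\Lp u\geq u^t|\nabla u|^m\quad\text{in }\Rn,
\end{equation}
then $u$ is constant.
\end{thm}

We write $J(a)=|a|^{p-2}a$, so that the fractional $p$-Laplacian is
$$\Lp u(x)=\lim_{r\to0}\int_{|y-x|>r}\frac{J(u(x)-u(y))}{|x-y|^{N+sp}}\dy.$$

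\begin{rem}
The hypotheses are easier to use in terms of
$$\beta=\frac{N-sp}{p-1}>0,\qquad q=t+m-(p-1).$$
Condition \eqref{condm} says that both $m\leq p-1$ and $m<sp$ hold, and \eqref{subcrit}
rearranges to $\beta q<sp-m$. Together they are therefore equivalent to
\begin{equation}\label{hyp}
m\leq p-1\quad\text{and}\quad \beta q_+<sp-m,\qquad\text{where } q_+=\max\{q,0\}.
\end{equation}
\end{rem}

For $s=1$, Liouville theorems for \eqref{ineq} can be found in \cite{BGV19,MP01}. For nonlocal
operators and $m=0$ we refer to Felmer and Quaas \cite{FQ11}, to Del Pezzo and Quaas
\cite{DPQ}, who proved Theorem~\ref{main} in this case, and to the later works
\cite{DPPQ,Liu}. The scheme in \cite{DPQ,FQ11} goes back to Cutr\`i and Leoni \cite{CL00}; see
also \cite{AS11}. One bounds $u$ from below by means of the fundamental solution, and then
contradicts this bound at a point where a test function touches $u$ from below. When $m>0$, the
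second step needs control of the slope of the test function at that point, as well as of the
value of $u$.

The proof in \cite{BBS}, the only earlier one known to us, takes another route. After a strong
maximum principle and a first bound $u\gtrsim|x|^{-\sigma}$ with $\sigma>\beta$, the exponent
$\sigma$ is lowered repeatedly by comparison, in three regimes of the parameters, until it is
as small as desired. A further barrier, of the form $-\eps|x|^{\bar\theta}$, then forces $u$ to
attain its infimum.

Our proof returns to the two-step scheme. Suppose that $u$ is not constant, and normalize it so
that $\inf u=0$. One barrier gives $u\gtrsim\min\{1,|x|^{-\beta}\}$, and in particular $u>0$.
Next we let $x$ minimize
$$y\mapsto u(y)(1+\eps|y|^s)^k.$$
By Bernoulli's inequality, $u$ is touched from below at $x$ by a function of the form
$a-b|y|^s/|x|^s$ with $0<b\leq ku(x)$. This relation between slope and value is the control we
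need. It turns \eqref{ineq} into
$$u(x)^q|x|^{sp-m}\leq C,$$
which contradicts the lower bound as $\eps\to0$. No iteration and no strong maximum principle
are required, and the test functions never have a critical point at the point of contact.

Several ingredients are known. The action of $\Lp$ on powers (Lemma~\ref{power}) was computed
in \cite[Appendix~A]{BMS} and \cite[Theorem~1.1]{DPQ}, by the reflection $|y|\mapsto1/|y|$ that
is also used in \cite{FS08}. We include a brief proof in the pointwise form needed here.
Modifying a barrier in a ball, so as to gain a negative term of order $|x|^{-N-sp}$, is a
device found in \cite{BMS,DPPQ}. Locating a good point by means of a slowly varying weight is in
the spirit of Cheng and Yau \cite{CY75}. Our contribution is the choice of the weight and the
resulting test function, which take the place of the iteration and of the final barrier
argument in \cite{BBS}.

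\begin{rem}
It is asked in \cite{BBS} whether \eqref{condm} can be omitted. The argument below answers
this question: under \eqref{subcrit}, the Liouville property holds if and only if $m\leq sp$.
See Remarks~\ref{larger} and~\ref{example}, which are not needed for Theorem~\ref{main}. We do
not discuss the case of equality in \eqref{subcrit}.
\end{rem}

Section~\ref{S-prelim} recalls the notion of solution and computes $\Lp$ on powers.
Section~\ref{S-proof} contains the lower bound and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{S-prelim}
Viscosity solutions of \eqref{ineq} are the supersolutions of \cite[Definition~3]{KKL19}, as in
\cite[Definition~2.1]{BBS}. We use only the following part of the definition. The function
$u:\Rn\to[0,\infty)$ is lower semicontinuous, and whenever $\varphi\in C^2(B_r(x))$ satisfies
$\varphi\leq u$ in $B_r(x)$, $\varphi(x)=u(x)$ and $\nabla\varphi(x)\neq0$, we have
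$$\Lp\varphi_r(x)\geq u(x)^t|\nabla\varphi(x)|^m,$$
where $\varphi_r=\varphi$ in $B_r(x)$ and $\varphi_r=u$ elsewhere. (The full definition also
admits certain test functions with $\nabla\varphi(x)=0$.)

We say that $\varphi:\Rn\to\R$ \emph{touches $u$ from below at $x$} if $\varphi\leq u$ in $\Rn$,
$\varphi(x)=u(x)$, $\varphi$ is $C^2$ near $x$ with $\nabla\varphi(x)\neq0$, and
$\Lp\varphi(x)$ exists and is finite. In that case $\varphi\leq\varphi_r$ with equality near
$x$. Since $J$ is increasing, $\Lp\varphi(x)\geq\Lp\varphi_r(x)$, and hence
\begin{equation}\label{touch}
\Lp\varphi(x)\geq u(x)^t|\nabla\varphi(x)|^m.
\end{equation}

The next lemma will be applied with $\theta=\beta$ and with $\theta=-s$.

\begin{lemma}\label{power}
Let $-\frac{sp}{p-1}<\theta<\frac{N}{p-1}$ and let $e$ be a unit vector. For every $x\neq0$,
$$\Lp(|\cdot|^{-\theta})(x)=C(\theta)|x|^{-\theta(p-1)-sp},$$
where $C(\theta)$ is the absolutely convergent integral
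$$C(\theta)=\int_{|y|>1}\frac{J(1-|y|^{-\theta})\,\bigl(1-|y|^{(\theta-\beta)(p-1)}\bigr)}
{|e-y|^{N+sp}}\dy.$$
In particular, $C(\beta)=0$.
\end{lemma}

\begin{proof}
By scaling and rotation we may take $x=e$. Put
$$f(y)=J(1-|y|^{-\theta})\,|e-y|^{-N-sp},\qquad w(y)=|y|^{(\theta-\beta)(p-1)}.$$
The range of $\theta$ makes $f$ integrable outside every neighbourhood of $e$. The inversion
$y^*=y/|y|^2$ has Jacobian $|y|^{-2N}$ and satisfies $|e-y^*|=|e-y|/|y|$. Since
$J(1-|y|^{\theta})=-|y|^{\theta(p-1)}J(1-|y|^{-\theta})$, we get
$f(y^*)|y|^{-2N}=-w(y)f(y)$. Inverting the part of the integral over $|y|<1$ therefore gives,
for $0<r<\frac12$,
$$\int_{|y-e|>r}f\dy=\int_{|y|>1,\ |y-e|>r}(1-w)f\dy+\int_{|y|>1,\ r<|y-e|\leq r|y|}wf\dy.$$
Near $e$ we have $f=O(|y-e|^{p-1-N-sp})$ and $1-w=O(|y-e|)$. Thus $(1-w)f$ is integrable near
$e$, and the first term on the right tends to $C(\theta)$ as $r\to0$. The domain of the second
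term lies in the shell $r<|y-e|\leq r/(1-r)$, which has measure $O(r^{N+1})$. That term is
therefore $O(r^{p-sp})$ and tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S-proof}
We begin with the lower bound, which uses only the sign of the right-hand side of \eqref{ineq}.

\begin{lemma}\label{lower}
Let $u\geq0$, $u\not\equiv0$, be a viscosity solution of $\Lp u\geq0$ in $\Rn$. Then there is
$c>0$ such that
$$u(x)\geq c\min\{1,|x|^{-\beta}\}\quad\text{for all }x\in\Rn.$$
\end{lemma}

\begin{proof}
By lower semicontinuity, $u$ has a positive lower bound in some ball. Translations and
dilations preserve the hypothesis and change only the constant in the conclusion, so we may
assume that this ball is $B_1$. For $K\geq2^\beta$, define
$$\Phi(y)=\begin{cases}K&\text{if }|y|\leq\frac12,\\[1mm]
|y|^{-\beta}&\text{if }|y|>\frac12.\end{cases}$$
Let $|x|\geq1$. We have $\Lp(|\cdot|^{-\beta})(x)=0$ by Lemma~\ref{power}, and
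$|x|/2\leq|x-y|\leq2|x|$ for $y\in B_{1/2}$. Hence
\begin{align*}
\Lp\Phi(x)&=\int_{B_{1/2}}\frac{(|y|^{-\beta}-|x|^{-\beta})^{p-1}-(K-|x|^{-\beta})^{p-1}}
{|x-y|^{N+sp}}\dy\\
&\leq|x|^{-N-sp}\Bigl(2^{N+sp}\int_{B_{1/2}}|y|^{sp-N}\dy-2^{-N-sp}|B_{1/2}|\,(K-1)^{p-1}\Bigr).
\end{align*}
Fix $K$ so large that the last bracket is negative, and then $c>0$ so small that $c\Phi\leq u$
in $B_1$.

Suppose that $c\Phi-u$ is positive somewhere. This function is upper semicontinuous and is at
most $c\Phi$, which tends to $0$ at infinity. So it attains a positive maximum $d$ at some point
$x$, and necessarily $|x|\geq1$. Then $c\Phi-d$ touches $u$ from below at $x$, which gives
$0\leq c^{p-1}\Lp\Phi(x)<0$, a contradiction. Thus $u\geq c\Phi$ in $\Rn$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $u$ is not constant. The function $u-\inf u$ also solves \eqref{ineq}, because
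$t\geq0$ and $\Lp$ is unaffected by additive constants. We may therefore assume that
$\inf u=0$. Lemma~\ref{lower} applies to $u$.

Fix $k>\beta/s$, and for $\eps>0$ let
$$F_\eps(y)=u(y)(1+\eps|y|^s)^k.$$
This function is lower semicontinuous, and by Lemma~\ref{lower} it tends to $\infty$ as
$|y|\to\infty$. Hence it attains its minimum at some point $x_\eps$. For every $y$ we have
$u(x_\eps)\leq F_\eps(x_\eps)\leq F_\eps(y)$, and $F_\eps(y)\to u(y)$ as $\eps\to0$. Since
$\inf u=0$, this gives the first of the limits
\begin{equation}\label{limits}
u(x_\eps)\to0,\qquad|x_\eps|\to\infty\qquad\text{as }\eps\to0,
\end{equation}
and the second follows from the first by Lemma~\ref{lower}.

Take $\eps$ so small that $x=x_\eps$ satisfies $|x|\geq1$ and $u(x)\leq1$. The minimality of
$x$ and Bernoulli's inequality $(1+z)^{-k}\geq1-kz$, valid for $z>-1$, show that for all
$y\in\Rn$,
$$u(y)\geq u(x)\Bigl(1+\frac{\eps(|y|^s-|x|^s)}{1+\eps|x|^s}\Bigr)^{-k}
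\geq u(x)-b\Bigl(\frac{|y|^s}{|x|^s}-1\Bigr)=:\varphi(y),$$
where
$$b=\frac{\eps|x|^s}{1+\eps|x|^s}\,ku(x),\qquad\text{so that}\quad 0<b\leq ku(x).$$
We have $|\nabla\varphi(x)|=sb/|x|$, and $\Lp\varphi(x)=-C(-s)\,b^{p-1}|x|^{-sp}$ by
Lemma~\ref{power}. Thus $\varphi$ touches $u$ from below at $x$, and \eqref{touch} gives
\begin{equation}\label{key}
u(x)^t|x|^{sp-m}\leq s^{-m}|C(-s)|\,b^{p-1-m}.
\end{equation}
Since $m\leq p-1$ and $b\leq ku(x)$, it follows that
\begin{equation}\label{upper}
u(x_\eps)^q|x_\eps|^{sp-m}\leq s^{-m}|C(-s)|\,k^{p-1-m}.
\end{equation}
On the other hand, $c|x_\eps|^{-\beta}\leq u(x_\eps)\leq1$. So the left-hand side of
\eqref{upper} is at least $c^{q_+}|x_\eps|^{sp-m-\beta q_+}$, which tends to $\infty$ as
$\eps\to0$ by \eqref{hyp} and \eqref{limits}. This contradiction proves the theorem.
\end{proof}

We close with two remarks on the range of $m$.

\begin{rem}\label{larger}
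\emph{Theorem~\ref{main} remains true with \eqref{condm} replaced by $m\leq sp$.} Recall that
\eqref{subcrit} reads $\beta q<sp-m$. Two cases are new.

If $m=sp$, then $q<0$, so $m<p-1$ and \eqref{upper} still holds. It contradicts
$u(x_\eps)\to0$.

If $m>p-1$, then $q>0$, and \eqref{key} calls for a lower bound on $b$. Choose $\delta\in(0,1)$
with $s\delta(m-p+1)<sp-m-\beta q$, and minimize $u(y)\exp h(|y|^s)$ in place of $F_\eps$, where
$$h(\tau)=k\log(1+\eps\tau)-(1+\tau)^{-\delta}.$$
The new function lies between $F_\eps/3$ and $F_\eps$, so minimum points $x=x_\eps$ exist and
satisfy \eqref{limits}. Put $\tau=|x|^s\geq1$. Since $\exp z\geq1+z$ and $h$ is concave,
$$u(y)\geq u(x)\exp\bigl(h(\tau)-h(|y|^s)\bigr)\geq u(x)\bigl(1-h'(\tau)(|y|^s-\tau)\bigr).$$
Hence \eqref{key} holds with $b=\tau h'(\tau)u(x)\geq\frac{\delta}{4}|x|^{-s\delta}u(x)$.
Therefore $u(x_\eps)^q|x_\eps|^{sp-m-s\delta(m-p+1)}$ stays bounded as $\eps\to0$, which
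contradicts Lemma~\ref{lower} by the choice of $\delta$.
\end{rem}

\begin{rem}\label{example}
\emph{If $m>sp$, then \eqref{ineq} has a nonconstant positive solution for every $t\geq0$.}
Choose $\theta\in(0,\beta)$ so small that $\theta q+m-sp\geq0$. The formula in
Lemma~\ref{power} shows that $C(\theta)>0$, so we can fix $R>0$ with
$\theta^mR^{sp-m}\leq C(\theta)$. Let
$$u(y)=\min\{1,R^\theta|y|^{-\theta}\},$$
and let $\varphi$ be any admissible test function at a point $x$, so that $\varphi_r\leq u$ with
equality at $x$. If $|x|\leq R$, then $x$ is a global maximum point of $\varphi_r$. Thus
$\nabla\varphi(x)=0$ and $\Lp\varphi_r(x)\geq0$, as required. If $|x|>R$, then
$\nabla\varphi(x)=\nabla u(x)$, $\varphi_r\leq R^\theta|\cdot|^{-\theta}$ with equality at $x$,
and $u(x)^q|x|^{sp-m}\leq R^{sp-m}$. Hence
$$\Lp\varphi_r(x)\geq C(\theta)u(x)^{p-1}|x|^{-sp}\geq\theta^mu(x)^{t+m}|x|^{-m}
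=u(x)^t|\nabla\varphi(x)|^m.$$
When $sp<p-1$, condition \eqref{subcrit} holds for $t=0$ and $m$ slightly larger than $sp$. So
\eqref{subcrit} alone does not imply the Liouville property.
\end{rem}

\end{document}
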